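\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\BP}{\mathsf{BP}}
\DeclareMathOperator{\bp}{\mathsf{bp}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Billey--Postnikov posets in all Coxeter groups]{Billey--Postnikov posets in all Coxeter groups and Lehmer codes in type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Gaetz and Gao that, in any Coxeter group, the subsets inducing \emph{Billey--Postnikov (BP) decompositions} of an element are closed under union and intersection. The same holds for parabolic quotients and for arbitrary lower order ideals of Bruhat order. We also characterize BP decompositions by root patterns in every Coxeter group, and we extend the \emph{$J$-star} criterion from finite type to all Kac--Moody types. Finally, we show that a rationally smooth element of type $E$ admits a generalized \emph{Lehmer code} if and only if it does not lie above the longest element of $E_6$. This settles the remaining cases of a conjecture of Billey--Fan--Losonczy.
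\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a complex Kac--Moody group with Borel subgroup $B$, Weyl group $W$, and simple reflections $S$. Each $J\subset S$ gives a factorization $w=w^Jw_J$ of an element $w\in W$, and a map from the \emph{Schubert variety} $X(w)\subset G/B$ onto a Schubert variety $X^J(w^J)\subset G/P_J$. Richmond and Slofstra \cite{RS} proved that this map is a fiber bundle exactly when the factorization is a \emph{Billey--Postnikov (BP) decomposition}. This is a combinatorial condition which makes sense in any Coxeter group. It originates in the work of Gasharov, Billey, and Billey--Postnikov \cite{Gasharov,Billey,BP} on Poincar\'e polynomials of rationally smooth Schubert varieties; see \cite{OR} for a survey.

Gaetz and Gao \cite{GG} recently studied the collection $\BP(w)$ of all $J$ that induce a BP decomposition of $w$. For finite Weyl groups they described $\BP(w)$ by root patterns and deduced that it is a distributive lattice. They also used BP decompositions to decide which rationally smooth intervals have Lehmer codes, outside of type $E$. In this paper we remove the restrictions on type from these three results.

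\subsection{BP posets}

Our first theorem proves \cite[Conj.~1.3]{GG}.

\begin{theorem}\label{thm:lattice}
Let $W$ be any Coxeter group and let $w\in W$. Then $\BP(w)$ is closed under union and intersection.
\end{theorem}

This was known for finite Weyl groups, by a partly computer-assisted argument, and for groups of rank at most three \cite{GG}. As in those cases, it follows that $\BP(w)$ is the lattice of order ideals of a poset $\bp(w)$ on the blocks of a partition of $S$, the \emph{BP poset}. Every finite poset arises in this way (Example~\ref{ex:all-posets}), and $\bp(w)$ can be found by testing only $O(|S|^3)$ parabolic decompositions (Proposition~\ref{prop:algorithm}).

We in fact prove more. In Section~\ref{sec:prelim} we define $\BP(\X)$ for any lower order ideal $\X$ of Bruhat order, that is, for any union of Schubert varieties. We also recall the set $\BP^I(w)$ which governs the bundle structures on a Schubert variety $X^I(w)$ in a partial flag variety.

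\begin{theorem}\label{thm:ideal}
Let $W$ be any Coxeter group. For every Bruhat ideal $\X\subset W$, the set $\BP(\X)$ is closed under union and intersection. So is $\BP^I(w)$, for all $I\subset S$ and $w\in W^I$.
\end{theorem}

The proof, in Section~\ref{sub:distributive}, uses no root systems. We match each right BP decomposition with a left one, in such a way that inversion interchanges the statements about union and intersection.

\subsection{Patterns for BP decompositions}

For finite Weyl groups, \cite[Thm.~1.1]{GG} says that $J\in\BP(w)$ if and only if $w$ avoids all \emph{$J$-stars}; an earlier case in type $A$ is due to Alland and Richmond \cite{AR}. If only real roots are allowed, this statement already fails in type $\widetilde A_2$ (Example~\ref{ex:sharp}). It becomes true in every Kac--Moody type once the partial sums of a star may be imaginary roots, and it has two variants which hold in every Coxeter group. The patterns are specified in Definition~\ref{def:star}.

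\begin{theorem}\label{thm:patterns}
Let $W$ be any Coxeter group, $w\in W$, and $J\subset S$.
\begin{enumerate}
\item We have $J\in\BP(w)$ if and only if $w$ avoids all weak $J$-stars, if and only if $w$ avoids all $J$-paths.
\item If $W$ is the Weyl group of a Kac--Moody algebra, then $J\in\BP(w)$ if and only if $w$ avoids all $J$-stars. Stars of size at most $3$ suffice in finite type, and stars of size at most $4$ suffice in affine type.
\end{enumerate}
\end{theorem}

Both bounds are sharp. Even in finite type the proof is new, as it needs neither case analysis nor a computer.

\subsection{Generalized Lehmer codes}

A \emph{Lehmer code} for a graded poset is an order- and rank-preserving bijection onto it from a product of chains. Billey, Fan, and Losonczy \cite{BFL} conjectured that the Bruhat interval $[e,w]$ has one whenever $w$ is a rationally smooth element of a finite Weyl group. This is true in types $A$ and $B$ \cite{Gasharov,Billey}, and for the longest element in type $D$ \cite{BS}. Computer searches show that it is false for the longest elements of $E_6$ \cite{BMT} and $F_4$ \cite{BMT,SZ}. By \cite[Thm.~1.8]{GG}, the longest element of $F_4$ is the only counterexample in an irreducible Weyl group outside of type $E$. We treat the remaining types.

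\begin{theorem}\label{thm:lehmer}
Let $W$ be a finite simply-laced Weyl group and let $w\in W$ be rationally smooth. Then $[e,w]$ admits a Lehmer code if and only if there is no $J\subset S$ of type $E_6$ with $w_0(J)\le w$.
\end{theorem}

Thus $w_0$ is the only counterexample in $E_6$, and the longest elements of $E_7$ and $E_8$ have no Lehmer codes. In any finite Weyl group, the counterexamples are exactly the rationally smooth elements above the longest element of a parabolic subgroup of type $E_6$ or $F_4$.

We prove Theorem~\ref{thm:lehmer} in Section~\ref{sec:lehmer}. The ``if'' direction is an explicit construction. The ``only if'' direction is a reduction to the longest element of $E_6$, for which we rely on the computation of Bishop, Mili\'cevi\'c, and Thomas \cite{BMT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups and BP decompositions}

Our general reference is \cite{BB}. Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $\le$. We take $S$ to be finite; this costs nothing in statements about one element, which depend only on its support $\Supp(w)$. The left descent set of $w$ is $D_L(w)$. For $J\subset S$, the parabolic subgroup generated by $J$ is $W_J$, its longest element (if any) is $w_0(J)$, and the set of minimal representatives of $W/W_J$ is $W^J$. We write $w=w^Jw_J$ with $w^J\in W^J$ and $w_J\in W_J$, and put $[e,w]^J=[e,w]\cap W^J$. The map $w\mapsto w^J$ is order-preserving. For $v\in W^J$ and $u,u'\in W_J$, we have $vu\le vu'$ if and only if $u\le u'$.

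\begin{prop}[{\cite[Prop.~4.2]{RS}}]\label{prop:RS}
Let $I\subset J\subset S$ and $w\in W^I$. The following are equivalent:
\begin{enumerate}
\item[(a)] $[e,w]^I=[e,w^J]^J\,[e,w_J]^I$;
\item[(b)] $w_J$ is the maximum element of $[e,w]^I\cap W_J$;
\item[(c)] $(sw_J)^I\le w_J$ for all $s\in\Supp(w^J)\cap J$.
\end{enumerate}
\end{prop}

We write $\BP^I(w)$ for the set of $J\supset I$ satisfying these conditions, and $\BP(w)$ for $\BP^\emptyset(w)$. By (c), we have $J\in\BP(w)$ if and only if $\Supp(w^J)\cap J\subset D_L(w_J)$.

\begin{defin}
A \emph{Bruhat ideal} is a nonempty, possibly infinite, lower order ideal $\X\subset W$. Put $\X^J=\X\cap W^J$ and $\X_J=\X\cap W_J$, so that $\X\subset\X^J\X_J$. We define
\[
\BP(\X)=\{J\subset S\mid \X=\X^J\X_J\}.
\]
\end{defin}

\begin{lemma}\label{lem:relative}
Let $w\in W^I$ and let $\X=[e,w]^I\,W_I$. Then $\X$ is a Bruhat ideal and $\BP^I(w)=\{J\in\BP(\X)\mid J\supset I\}$. In particular, $\BP(w)=\BP([e,w])$.
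\end{lemma}
\begin{proof}
The set $\X=\{v\mid v^I\le w\}$ is an ideal because $v\mapsto v^I$ preserves order. For $J\supset I$ we have $\X^J=[e,w^J]^J$ and $\X_J=UW_I$, where $U=[e,w]^I\cap W_J$. So $J\in\BP(\X)$ if and only if $[e,w]^I=[e,w^J]^J\,U$. This equality follows from (a) and (b) in Proposition~\ref{prop:RS}. Conversely, it gives $w^Ju\le w^Jw_J$ for all $u\in U$, and hence gives (b).
\end{proof}

\subsection{Root system conventions}

Let $W$ act on the real vector space with basis $\{\alpha_s\}_{s\in S}$ by $s\alpha_t=\alpha_t-a_{st}\alpha_s$. Here $(a_{st})$ is either the matrix $(-2\cos(\pi/m_{st}))$ or a generalized Cartan matrix with Weyl group $W$; we call the latter the \emph{Kac--Moody case}. In both cases $a_{st}\le0$ for $s\ne t$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the union of the orbits of the $\alpha_s$, and let $\Phi_J$ be the set of roots in the span of $\{\alpha_s\}_{s\in J}$. The \emph{inversion set} of $w$ is $I(w)=\Phi^+\cap w^{-1}\Phi^-$. We use the following standard facts freely.
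\begin{itemize}
\item If $v^{-1}=r_1\cdots r_m$ is reduced, then $I(v)=\{r_1\cdots r_{i-1}\alpha_{r_i}\}_{1\le i\le m}$. In particular $I(v)\subset\Phi_{\Supp(v)}$. Also $s\in D_L(v)$ if and only if $v^{-1}\alpha_s\in\Phi^-$.
\item The group $W_J$ permutes $\Phi^+\setminus\Phi_J$, and $w^J$ preserves the sign of each root in $\Phi_J$. Hence $I(w_J)=I(w)\cap\Phi_J$.
\end{itemize}

In the Kac--Moody case, let $\g$ be the Kac--Moody algebra, with Chevalley generators $e_s,f_s$, and let $\widehat\Phi\supset\Phi$ be the set of all its roots, real and imaginary. Each element of $W$ lifts to an automorphism of $\g$ which permutes the root spaces accordingly, and $W$ permutes the positive imaginary roots \cite[Chs.~3, 5]{Kac}.

\section{The Billey--Postnikov poset}

\subsection{Distributivity of BP decompositions}\label{sub:distributive}

Fix a Bruhat ideal $\X$. We begin with a two-sided form of the BP condition. Special cases of this left--right symmetry are used in \cite[\S5]{GG}.

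\begin{defin}
A pair $(A,J)$ of subsets of $S$ is a \emph{BP pair} for $\X$ if
\[
\X=\X_A\X_J\qquad\text{and}\qquad W_{A\cap J}\subset\X.
\]
\end{defin}

Clearly $(A,J)$ is a BP pair for $\X$ if and only if $(J,A)$ is a BP pair for $\X^{-1}$.

\begin{lemma}\label{lem:pair-basic}
If $(A,J)$ is a BP pair for $\X$, then:
\begin{enumerate}
\item $W_{A\cap J}\X_J=\X_J$;
\item $J\in\BP(\X)$ and $A\in\BP(\X^{-1})$;
\item $\X_N=\X_{A\cap N}\X_{J\cap N}$ for every $N\subset S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $W_{A\cap J}\X_J\subset\X_A\X_J\cap W_J=\X_J$.

If $x=ab$ with $a\in\X_A$ and $b\in\X_J$, then $x^J=a^J\in\X_A$. Thus $\X^J\subset\X_A$, and so $\X^J\X_J\subset\X$. This proves the first half of (2), and the second half follows by inversion.

For $x\in\X_N$ we now have $x^J\in\X_{A\cap N}$ and $x_J\in\X_{J\cap N}$. Conversely, $\X_{A\cap N}\X_{J\cap N}$ lies in both $\X$ and $W_N$. This proves (3).
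\end{proof}

\begin{lemma}\label{lem:pair-criterion}
\leavevmode
\begin{enumerate}
\item Suppose that $\X=UV$, where $e\in U\subset W_A$, $e\in V\subset W_J$, and $W_{A\cap J}V=V$. Then $(A,J)$ is a BP pair.
\item If $J\in\BP(\X)$ and $A=\bigcup_{v\in\X^J}\Supp(v)$, then $(A,J)$ is a BP pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $U\subset\X_A$ and $W_{A\cap J}\subset V\subset\X_J$, so it remains to see that $\X_A\X_J\subset\X$. Let $u\in U$ and $v\in V$. If $uv\in W_J$, then $u\in W_A\cap W_J=W_{A\cap J}$; hence $\X_J=V$. If $uv\in W_A$, then $v\in W_{A\cap J}$; hence $\X_A\subset UW_{A\cap J}$. Therefore $\X_A\X_J\subset UW_{A\cap J}V=\X$.

(2) Let $s\in A\cap J$ and $u\in\X_J$, and pick $v\in\X^J$ with $s\le v$. The product $vu$ is length-additive and lies in $\X$. By the subword property $su\le vu$, so $su\in\X_J$. Now apply (1) with $U=\X^J$ and $V=\X_J$.
\end{proof}

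\begin{prop}\label{prop:pair-lattice}
If $(A,J)$ and $(B,K)$ are BP pairs for $\X$, then so are $(A\cup B,J\cap K)$ and $(A\cap B,J\cup K)$.
\end{prop}
\begin{proof}
Write $C=A\cup B$, $L=J\cap K$, and $M=C\cap L$. We have $\X_L=\X_J\cap W_L=\X_K\cap W_L$. By Lemma~\ref{lem:pair-basic}(1), this set is stable under left multiplication by $A\cap L$ and by $B\cap L$. These generate $W_M$, so
\[
W_M\subset\X\qquad\text{and}\qquad\X_M\X_L=\X_L.
\]
Applying Lemma~\ref{lem:pair-basic}(3) first to $(A,J)$ and then to $(B,K)$ gives
\[
\X_N=\X_{A\cap N}\,\X_{B\cap J\cap N}\,\X_{L\cap N}
\]
for all $N\subset S$. We use this with $N=C$ and then with $N=S$:
\[
\X_C\X_L=\X_A\X_{B\cap J}\X_M\X_L=\X_A\X_{B\cap J}\X_L=\X.
\]
Hence $(C,L)$ is a BP pair.

Now apply what we have just proved to the BP pairs $(J,A)$ and $(K,B)$ for $\X^{-1}$. We find that $(J\cup K,A\cap B)$ is a BP pair for $\X^{-1}$, so $(A\cap B,J\cup K)$ is one for $\X$.
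\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lattice} and~\ref{thm:ideal}]
Let $J,K\in\BP(\X)$. By Lemma~\ref{lem:pair-criterion}(2) there are BP pairs $(A,J)$ and $(B,K)$. Proposition~\ref{prop:pair-lattice} and Lemma~\ref{lem:pair-basic}(2) show that $J\cap K$ and $J\cup K$ lie in $\BP(\X)$. The statements for $\BP^I(w)$ and $\BP(w)$ follow by Lemma~\ref{lem:relative}.
\end{proof}

\subsection{Characterizations by patterns}\label{sub:patterns}

\begin{defin}\label{def:star}
A \emph{weak $J$-star} is a tuple $(\beta,c_1\gamma_1,\ldots,c_k\gamma_k)$, with $k\ge1$, $\beta\in\Phi^+\cap\Phi_J$, $\gamma_i\in\Phi^+\setminus\Phi_J$, and $c_i\in\mathbb{R}_{>0}$, such that $\tau=\beta+\sum_ic_i\gamma_i$ lies in $\Phi^+$. We say that $w$ \emph{contains} it if $\beta\notin I(w)$ and $\tau\in I(w)$, and \emph{avoids} it otherwise. A weak $J$-star is
\begin{itemize}
\item a \emph{$J$-path} if $\beta+c_1\gamma_1+\cdots+c_i\gamma_i\in\Phi^+$ for every $i$;
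\item a \emph{$J$-star}, in the Kac--Moody case, if the $c_i$ are integers and $\beta+\sum_{i\in F}c_i\gamma_i\in\widehat\Phi$ for every $F\subset\{1,\ldots,k\}$. Its \emph{size} is $\sum_ic_i$.
\end{itemize}
\end{defin}

In finite type $\widehat\Phi=\Phi$, so these are the $J$-stars of \cite{GG}. The next lemma replaces the type-by-type analysis made there. Its second part uses an idea from the theory of PBW degenerations, namely that root vectors commute modulo terms of lower degree; see \cite{FFL}, and \cite{CF} for extremal vectors.

\begin{lemma}\label{lem:star}
Let $t\in S$, $v\in W_{S\setminus\{t\}}$, and $\tau=v^{-1}\alpha_t$.
\begin{enumerate}
\item We can write $\tau=\alpha_t+\sum_{i=1}^kc_i\gamma_i$, with $k\ge0$, $c_i>0$, and $\gamma_i\in I(v)$, so that $\alpha_t+c_1\gamma_1+\cdots+c_i\gamma_i\in\Phi$ for every $i$.
\item In the Kac--Moody case we can write $\tau=\alpha_t+\sum_{i=1}^k\delta_i$, with $k\ge0$ and $\delta_i\in I(v)$ not necessarily distinct, so that $\alpha_t+\sum_{i\in F}\delta_i\in\widehat\Phi$ for every $F$. Moreover, $k\le3$ in finite type and $k\le4$ in affine type.
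\end{enumerate}
\end{lemma}
\begin{proof}
Let $v^{-1}=r_1\cdots r_m$ be reduced, and put
\[
\beta_i=r_1\cdots r_i\alpha_t,\qquad\gamma_i=r_1\cdots r_{i-1}\alpha_{r_i}\in I(v),\qquad c_i=-a_{r_it}\ge0.
\]
Then $\beta_0=\alpha_t$, $\beta_m=\tau$, and $\beta_i=\beta_{i-1}+c_i\gamma_i$. Discarding the terms with $c_i=0$ proves (1).

For (2), we have $[f_{r_i},e_t]=0$, so $(\ad e_{r_i})^{c_i}e_t\ne0$ by $\mathfrak{sl}_2$-theory. Applying a lift of $r_1\cdots r_{i-1}$, we get $(\ad\g_{\gamma_i})^{c_i}\g_{\beta_{i-1}}=\g_{\beta_i}$, since real root spaces are one-dimensional. Hence there are $\delta_1,\ldots,\delta_k\in I(v)$ and $x_i\in\g_{\delta_i}$ such that
\begin{equation}\label{eq:bracket}
0\ne(\ad x_1)\cdots(\ad x_k)\,e_t\in\g_\tau.
\end{equation}
Choose these with $k$ as small as possible.

If $[x_i,x_{i+1}]\ne0$, then $\delta_i+\delta_{i+1}$ is a positive root which $v$ makes negative, so it is real and lies in $I(v)$. Interchanging $x_i$ and $x_{i+1}$ in \eqref{eq:bracket} therefore changes the result by an expression of the same kind with $k-1$ factors, and this vanishes by minimality. So \eqref{eq:bracket} is nonzero for every ordering of the $x_i$. Letting the $x_i$ with $i\in F$ act first shows that $\alpha_t+\sum_{i\in F}\delta_i$ is a root.

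In particular $[e_t,x_i]\ne0$, whereas $[f_t,x_i]=0$ because $\delta_i\in\Phi_{S\setminus\{t\}}$. Thus $\langle\delta_i,\alpha_t^\vee\rangle\le-1$ for each $i$, and so
\[
k\le2-\langle\tau,\alpha_t^\vee\rangle.
\]
In finite and affine type the invariant form is positive semidefinite on the span of the roots, and $\tau$ and $\alpha_t$ have the same norm. The Cauchy--Schwarz inequality gives $\langle\tau,\alpha_t^\vee\rangle\ge-2$. In finite type, equality would force $\tau=-\alpha_t$, which is not positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
As in \cite{GG}, we move between $w$ and $w^J$ by applying $w_J$ to the patterns. Let $A=\Supp(w^J)$.

Suppose that $w$ contains a weak $J$-star $(\beta,c_1\gamma_1,\ldots,c_k\gamma_k)$ with sum $\tau$. Then $w_J\beta$ is positive, because $\beta\in\Phi_J\setminus I(w)$, and each $w_J\gamma_i$ is positive. So $w_J\tau$ is positive, and it lies in $I(w^J)\subset\Phi_A$. It follows that $w_J\beta$ is a nonnegative combination of the $\alpha_s$ with $s\in A\cap J$. If $J\in\BP(w)$, then $w_J^{-1}$ makes all of these $\alpha_s$ negative, so $\beta$ is negative. This is absurd, so $J\notin\BP(w)$.

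Conversely, suppose that $J\notin\BP(w)$, and choose $t\in A\cap J$ with $t\notin D_L(w_J)$. Cutting a reduced word for $w^J$ at the last occurrence of $t$ gives a length-additive product $w^J=xtv$ with $v\in W_{S\setminus\{t\}}$. The set $I(w^J)$ contains $I(v)$ and $v^{-1}\alpha_t$, and is disjoint from $\Phi_J$. In particular $v^{-1}\alpha_t\ne\alpha_t$. Lemma~\ref{lem:star} now gives a $J$-path, and in the Kac--Moody case a $J$-star of the stated size, which starts at $\alpha_t$ and has sum $v^{-1}\alpha_t$. It is contained in $w^J$.

Apply $w_J^{-1}$ to each root of this pattern. The root $w_J^{-1}\alpha_t$ is positive by the choice of $t$, and $w_J^{-1}$ preserves each of the sets $\Phi$, $\widehat\Phi$, $\Phi_J$, and $\Phi^+\setminus\Phi_J$. We obtain a pattern of the same kind and size, and it is contained in $w=w^Jw_J$.
\end{proof}

\begin{remark}
For $w\in W^I$ and $I\subset J$, condition (c) of Proposition~\ref{prop:RS} says that $w_J^{-1}\alpha_s\in\Phi^-\cup\Phi_I$ for all $s\in A\cap J$. The same proof then shows that $J\in\BP^I(w)$ if and only if $w$ avoids those patterns for which $\beta\notin\Phi_I$.
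\end{remark}

\begin{ex}\label{ex:sharp}
In type $\widetilde A_2$, let $w=s_0s_2s_1$ and $J=\{s_0\}\notin\BP(w)$. A $J$-star contained in $w$ must have $\beta=\alpha_0$ and $\tau=\alpha_0+2\alpha_1+\alpha_2$. Since $\alpha_0+2\alpha_1$ is not a root, the only one is $(\alpha_0,\alpha_1,\alpha_1+\alpha_2)$. One of its partial sums is the imaginary root $\alpha_0+\alpha_1+\alpha_2$.

Next take the simply-laced diagram with center $s_0$ and leaves $s_1,\ldots,s_k$, and let $w=s_0s_1\cdots s_k$ and $J=\{s_0\}$. The only $J$-star contained in $w$ is $(\alpha_0,\alpha_1,\ldots,\alpha_k)$. So the bounds in Theorem~\ref{thm:patterns} are attained in types $D_4$ and $\widetilde D_4$, and no bound holds in all types.
\end{ex}

\subsection{Properties of the BP poset}

Following \cite{GG}, let $\cl_w(J)$ be the smallest member of $\BP(w)$ containing $J$, which exists by Theorem~\ref{thm:lattice}. The poset $\bp(w)$ is the quotient of the preorder on $S$ in which $r\le_ws$ when $r\in\cl_w(\{s\})$.

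\begin{ex}\label{ex:all-posets}
Let $P$ be a finite poset, and let $W$ be the simply-laced Coxeter group whose diagram is the Hasse diagram of $P$. Let $w$ be the product of the elements of $P$, with larger elements to the left. Since no letter is repeated, $J\in\BP(w)$ if and only if some reduced word for $w$ lists the letters of $J$ last. This happens exactly when $J$ is an order ideal, so $\bp(w)=P$.
\end{ex}

\begin{lemma}\label{lem:restrict}
Let $L\in\BP(w)$.
\begin{enumerate}
\item For every $N\subset S$ we have $L\cap N\in\BP(w_N)$.
\item If $J\subset L$ and $J\in\BP(w_L)$, then $J\in\BP(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A weak $(L\cap N)$-star in $\Phi_N$ is a weak $L$-star in $\Phi$, and $I(w_N)=I(w)\cap\Phi_N$. So (1) follows from Theorem~\ref{thm:patterns}.

Part (2) is contained in \cite[Lem.~4.3]{RS}. Indeed, for $\X=[e,w]$ we have $\X_L=[e,w_L]$ and $\X=\X^L(\X_L)^J\X_J$, where $\X^L(\X_L)^J\subset\X^J$.
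\end{proof}

A polynomial-time algorithm for $\bp(w)$ in type $A$ is given in \cite[\S3.4]{GG}. The following one applies to all types.

\begin{prop}\label{prop:algorithm}
Suppose that $J\notin\BP(w)$, and let $N\supset J$ be minimal such that $J\notin\BP(w_N)$. Then $J\subsetneq N\subset\cl_w(J)$. Consequently, $\bp(w)$ can be computed using $O(|S|^3)$ tests of the condition $\Supp(u^J)\cap J\subset D_L(u_J)$, for elements $u$ of the form $w_N$.
\end{prop}
\begin{proof}
We have $N\ne J$ since $J\in\BP(w_J)$. Let $L=\cl_w(J)$ and suppose that $L\cap N\ne N$. Then $J\in\BP(w_{L\cap N})$ by minimality. Also $L\cap N\in\BP(w_N)$ by Lemma~\ref{lem:restrict}(1). Lemma~\ref{lem:restrict}(2) gives $J\in\BP(w_N)$, a contradiction.

By Lemma~\ref{lem:restrict}(1), the condition $J\notin\BP(w_N)$ persists when $N$ is enlarged. So we can find a minimal $N$ by starting from $S$ and trying once to delete each element of $S\setminus J$. Replacing $J$ by $N$ and repeating, we reach $\cl_w(J)$ in at most $|S|$ rounds. It suffices to do this for each singleton $J$.
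\end{proof}

\section{Generalized Lehmer codes}\label{sec:lehmer}

\subsection{Restriction to parabolic subgroups}

\begin{prop}\label{prop:box}
Let $W$ be any Coxeter group. If $[e,w]$ admits a Lehmer code, then so does $[e,w]\cap W_J$ for every $J\subset S$.
\end{prop}
\begin{proof}
An element $y\notin W_J$ covers at most one element of $W_J$. Indeed, fix a reduced word for $y$. Each element covered by $y$ has a reduced word obtained by deleting one letter. If that element is in $W_J$, the deleted letter must be the only letter outside $J$.

Let $L:\prod_i\{0,\ldots,a_i\}\to[e,w]$ be a Lehmer code. Then $L^{-1}(W_J)$ is an order ideal. If a minimal element $x$ of its complement had two nonzero coordinates, then $L(x)$ would cover two elements of $W_J$. So each such $x$ lies on a coordinate axis. Hence $L^{-1}(W_J)=\prod_i\{0,\ldots,b_i\}$ for some $b_i$, and $L$ restricts to the desired code.
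\end{proof}

\subsection{Factorizations into chains}

For subsets of $W$, we write $U\doteq U_1\cdots U_k$ if multiplication $U_1\times\cdots\times U_k\to U$ is a length-additive bijection. We also write $\doteq$ between two such factorizations of one set. Consecutive factors may always be replaced by another factorization of their product.

From now on, a \emph{chain} is a set $\{x_0<\cdots<x_m\}\subset W$ with $\ell(x_i)=i$. We call $U$ \emph{factorable} if $U\doteq U_1\cdots U_k$ for some chains $U_i$. In that case $U^{-1}$ is also factorable, and multiplication is a Lehmer code for $U$ by the subword property.

If $r_1,\ldots,r_n$ are the consecutive nodes of a subdiagram of type $A_n$, let
\[
C(r_1,\ldots,r_n)=\{e,\ r_1,\ r_2r_1,\ \ldots,\ r_n\cdots r_1\}.
\]
This chain is the set of minimal representatives of $\langle r_1,\ldots,r_n\rangle/\langle r_2,\ldots,r_n\rangle$, so groups of type $A$ are factorable. For $n\ge2$ we have
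\begin{equation}\label{eq:exchange}
C(r_n,\ldots,r_1)\,C(r_1,\ldots,r_{n-1})\doteq C(r_1,\ldots,r_n)\,C(r_n,\ldots,r_2),
\end{equation}
since each side is the set of minimal representatives of $\langle r_1,\ldots,r_n\rangle/\langle r_2,\ldots,r_{n-1}\rangle$.

Label the nodes of $D_m$ by $a,b,c_2,\ldots,c_{m-1}$, where the $c_i$ form a path and $a,b$ are attached to $c_2$. Thus $D_2=\{a,b\}$. Put $Y_m=C(b,c_2,\ldots,c_{m-1})$ and $q_m=ac_2\cdots c_{m-1}$. For $m\ge3$, the $2m$ minimal representatives of $W(D_m)/W(D_{m-1})$ form the set
\begin{equation}\label{eq:Q}
Q_m=C(c_{m-1},\ldots,c_2,b)\ \sqcup\ Y_mq_m,
\end{equation}
where the products in $Y_mq_m$ are length-additive. The set
\[
Z_m=C(c_{m-1},\ldots,c_2)\ \sqcup\ q_mY_{m-1}
\]
is a chain. The following identity is due to Bolognini and Sentinelli \cite{BS}, up to conventions; we include the short proof.

\begin{lemma}\label{lem:D}
For $m\ge3$ we have $Q_mY_{m-1}\doteq Y_mZ_m$. In particular, $W(D_m)$ is factorable.
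\end{lemma}
\begin{proof}
The product $Q_mY_{m-1}$ is a length-additive factorization, since $Y_{m-1}\subset W(D_{m-1})$. By \eqref{eq:Q} and \eqref{eq:exchange}, it can be rewritten as
\[
Y_m\,C(c_{m-1},\ldots,c_2)\ \sqcup\ Y_mq_mY_{m-1}=Y_mZ_m.
\]
Repeated use of this gives $W(D_m)\doteq Q_m\cdots Q_3Y_2\{e,a\}\doteq Y_mZ_m\cdots Z_3\{e,a\}$.
\end{proof}

By Lemma~\ref{lem:D}, a factorization of $W(D_4)$ which begins with $Y_4$ extends along one arm of the diagram. In type $E$ we must extend along two arms at once, one on each side. The next factorization makes this possible.

\begin{lemma}\label{lem:D4}
Let $D_4$ have center $c$ and leaves $a,b,d$, and let $T$ be the chain $\{e,c,ac,acb,dacb,cdacb\}$. Then
\[
W(D_4)\doteq C(b,c,d)\cdot T\cdot\{e,a\}\cdot C(d,c,a)^{-1}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Q}, the minimal representatives of $W(D_4)/\langle a,c,d\rangle$ form the set $Q=C(b,c,d)\sqcup C(d,c,b)\,acb$. Factoring the type $A_3$ group $\langle a,c,d\rangle$ gives
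\[
W(D_4)\doteq Q\cdot C(c,a)\cdot\{e,a\}\cdot C(d,c,a)^{-1}.
\]
The braid relations give $acb\cdot c=b\cdot acb$ and $acb\cdot a=c\cdot acb$, and so $acb\,C(c,a)=C(b,c)\,acb$. Using this and then \eqref{eq:exchange}, we find
\begin{align*}
Q\cdot C(c,a)&=C(b,c,d)\,C(c,a)\ \sqcup\ C(d,c,b)\,C(b,c)\,acb\\
&=C(b,c,d)\,C(c,a)\ \sqcup\ C(b,c,d)\,C(d,c)\,acb\\
&=C(b,c,d)\cdot T.
\end{align*}
Each step is a bijection on tuples of factors which preserves the total length. Hence $Q\cdot C(c,a)\doteq C(b,c,d)\cdot T$.
\end{proof}

A diagram of type $E$ has a trivalent node $c$ and three \emph{arms}, the components of $S\setminus\{c\}$. One arm is a single node $b$. Let $a$ and $d$ be the other two neighbors of $c$, in either order. The next proposition includes the configuration $(D_4,D_5,D_5,E_6)$, which is singled out in \cite[\S5]{GG} as beyond the method used there.

\begin{prop}\label{prop:DD}
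In type $E$, let $A$ be the union of $\{a,b,c\}$ with the arm containing $d$, and let $A'$ be the union of $\{b,c,d\}$ with the arm containing $a$. Then $W_AW_{A'}$ is factorable.
\end{prop}
\begin{proof}
The sets $A$ and $A'$ have types $D_m$ and $D_{m'}$ with $m,m'\ge5$, and they meet in $D_4$. Label $A$ so that $Y_4=C(b,c,d)$. Label $A'$, using primes for its sets, so that $Y_4'=C(d,c,a)$. The minimal representatives of $W_A/W_{A\cap A'}$ lie in $W^{A'}$, so by Lemmas~\ref{lem:D4} and~\ref{lem:D},
\begin{align*}
W_AW_{A'}&\doteq Q_m\cdots Q_5\cdot W(D_4)\cdot(Q'_{m'}\cdots Q'_5)^{-1}\\
&\doteq Q_m\cdots Q_5Y_4\cdot T\cdot\{e,a\}\cdot(Q'_{m'}\cdots Q'_5Y'_4)^{-1}\\
&\doteq Y_mZ_m\cdots Z_5\cdot T\cdot\{e,a\}\cdot(Y'_{m'}Z'_{m'}\cdots Z'_5)^{-1}.\qedhere
\end{align*}
\end{proof}

\subsection{Rationally smooth elements}

In a finite Weyl group, $w$ is rationally smooth if and only if the rank generating function of $[e,w]$ is palindromic. So this property is preserved by inversion. We need the following results of Richmond and Slofstra.

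\begin{theorem}[{\cite[Thms.~3.3, 3.6, 3.8]{RS}}]\label{thm:RS}
Let $W$ be a finite simply-laced Weyl group, and let $w$ be rationally smooth with $\Supp(w)=S\ne\emptyset$.
\begin{enumerate}
\item If $J\in\BP(w)$, then $w_J$ is rationally smooth.
\item There is some $t\in S$ with $S\setminus\{t\}\in\BP(w)$.
\item If $J=S\setminus\{t\}\in\BP(w)$ and $A=\Supp(w^J)$, then $w^J$ is the maximum element of $W_A\cap W^J$.
\end{enumerate}
\end{theorem}

Write $\X=[e,w]$. In the situation of (3), the set $A$ contains $t$, and it is connected because $t$ is the only right descent of $w^J$. By Lemma~\ref{lem:pair-criterion}(2), $(A,J)$ is a BP pair. Lemma~\ref{lem:pair-basic} then gives
\begin{equation}\label{eq:strip}
\X\doteq(W_A\cap W^J)\,\X_J,\qquad\X=W_A\X_J,\qquad\X_J=[e,w_J],\qquad A\in\BP(w^{-1}).
\end{equation}

Call a leaf $s$ of the diagram \emph{removable} if $S\setminus\{s\}\in\BP(w)\cup\BP(w^{-1})$. The existence of a removable leaf goes back to Billey and Postnikov \cite{BP}. We need to control where it is.

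\begin{lemma}\label{lem:leaf}
Let $w$ be as in Theorem~\ref{thm:RS}, with $S$ connected. If $M\subsetneq S$ is nonempty and connected and lies in $\BP(w)\cup\BP(w^{-1})$, then there is a removable leaf outside $M$.
\end{lemma}
\begin{proof}
We may take $M$ to be maximal with these properties, and we may assume by symmetry that $M\in\BP(w)$. We will show that $S\setminus M$ is a single node, which must then be a removable leaf.

By iterating Theorem~\ref{thm:RS}(1,2) and using Lemma~\ref{lem:restrict}(2), we find nested sets $J_0\subset\cdots\subset J_{|S|}$ in $\BP(w)$ with $|J_i|=i$. The sets $M\cup J_i$ lie in $\BP(w)$ by Theorem~\ref{thm:lattice}, and they grow by at most one element at each step. So $M$ is contained in some $J=S\setminus\{t\}\in\BP(w)$.

Let $A=\Supp(w^J)$, let $M'$ be the component of $J$ containing $M$, and let $J'=J\setminus M'$. As $W_{M'}$ and $W_{J'}$ commute, \eqref{eq:strip} gives
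\[
\X=(W_A\X_{J'})\,\X_{M'}=(W_A\X_{M'})\,\X_{J'}.
\]
By Lemma~\ref{lem:pair-basic}(1), the sets $\X_{M'}$ and $\X_{J'}$ are stable under left multiplication by $A\cap M'$ and $A\cap J'$, respectively. So $(A\cup J',M')$ and $(A\cup M',J')$ are BP pairs, by Lemma~\ref{lem:pair-criterion}(1).

The first pair shows that $M'\in\BP(w)$, so $M'=M$ by maximality. The second shows that $A\cup M\in\BP(w^{-1})$. This set is connected and strictly larger than $M$, since $t\in A$ is adjacent to $M$. Hence $A\cup M=S$, and $J'\subset A$. Putting $N=M\cup\{t\}$, we obtain
\[
\X=W_A\X_M=W_A\,(W_{A\cap N}\X_M).
\]
By Lemma~\ref{lem:pair-criterion}(1), $(A,N)$ is a BP pair. Thus the connected set $N$ lies in $\BP(w)$, and maximality forces $N=S$.
\end{proof}

We can now classify the intervals with Lehmer codes. As in \cite[\S5]{GG}, the induction removes one leaf at a time.

\begin{proof}[Proof of Theorem~\ref{thm:lehmer}]
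Suppose that $w_0(J)\le w$ with $J$ of type $E_6$. A Lehmer code for $[e,w]$ would give one for $W_J$ by Proposition~\ref{prop:box}. But Bishop, Mili\'cevi\'c, and Thomas \cite{BMT} showed that $W(E_6)$ has no Lehmer code (in their terms, no cubulation).

Now suppose that there is no such $J$. We prove that $\X=[e,w]$ is factorable, by induction on $|\Supp(w)|$. We may assume that $S=\Supp(w)$. We may also assume that $S$ is connected, since otherwise $\X$ is a product of smaller rationally smooth intervals. If $w=w_0$, then $W$ has type $A$ or $D$, and we are done. So let $w\ne w_0$, and in particular $|S|\ge2$.

For a removable leaf $s$, let $A(s)$ be the set $A$ of \eqref{eq:strip} with $J=S\setminus\{s\}$, taken for $w$ or $w^{-1}$ as appropriate. Then $A(s)$ is connected, contains $s$, and satisfies $W_{A(s)}\subset\X$. We claim that
\begin{equation}\label{eq:maximal}
\text{if $N$ is connected, $s\in N$, and $W_N\subset\X$, then $N\subset A(s)$.}
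\end{equation}
To see this, we may assume that $J\in\BP(w)$. For a path $s=r_1,\ldots,r_n$ of distinct nodes in $N$, the element $r_n\cdots r_1$ lies in $\X^J\subset W_{A(s)}$. So $r_n\in A(s)$, which proves the claim.

Suppose that some $A(s)$ has type $A$. Then $s$ is one of its ends, so $W_{A(s)}\cap W^J$ is a chain. After inverting $w$ if necessary, \eqref{eq:strip} expresses $\X$ as this chain times $[e,w_J]$. The element $w_J\le w$ is rationally smooth and has smaller support, so we are done by induction.

No $A(s)$ has type $E$, by our hypothesis on $w$. We may thus assume that each $A(s)$ has type $D_m$ with $m\ge4$, and so contains the trivalent node $c$ and its three neighbors.

Any right descent of $w$ forms a singleton in $\BP(w)$, so Lemma~\ref{lem:leaf} provides a removable leaf $s$. Let $A=A(s)$, which is not all of $S$ since $w\ne w_0$. By \eqref{eq:strip}, we may apply Lemma~\ref{lem:leaf} with $M=A$ to get a removable leaf $s'\notin A$. Let $A'=A(s')$. We have $s\notin A'$, since otherwise \eqref{eq:maximal} would give $s'\in A'\subset A$.

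It follows that $s$ and $s'$ are distinct leaves, neither of them adjacent to $c$. So $W$ has type $E$, and $s,s'$ are the ends of the two arms with more than one node. The set $A$ contains the whole arm of $s$. Being of type $D$, it contains just one node from each other arm. The same holds for $A'$ and $s'$. Thus $A$ and $A'$ are the sets of Proposition~\ref{prop:DD}.

One of these two arms has exactly two nodes, and by symmetry we may assume that it is the arm of $s$. Then $S\setminus\{s\}=A'$, so $\X_{S\setminus\{s\}}=W_{A'}$. By \eqref{eq:strip}, either $\X$ or $\X^{-1}$ equals $W_AW_{A'}$, which is factorable by Proposition~\ref{prop:DD}.
\end{proof}

\end{document}
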